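\documentclass[a4paper]{amsart}
\usepackage[plain]{fullpage}
\usepackage{amsmath,amssymb}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\FEt}{\mathrm{FEt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
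\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stable $\AA^1$-connectivity after one $\Gm$-suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a base of dimension $d\geq 1$, the $\AA^1$-localization is known to lower the stable connectivity by at most $d$. We improve this bound to $d-1$ for $\Gm$-suspensions, and we show that the new bound is attained over every noetherian base. In particular, a $\Gm$-suspension loses no connectivity over a Dedekind scheme. The proof goes through the same bound for sheaves with finite \'etale transfers.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}
Let $E$ be a Nisnevich sheaf of spectra on the smooth schemes over a base $S$, and let $LE$ be its $\AA^1$-localization. Call $E$ \emph{$n$-connective} if its homotopy sheaves vanish in degrees less than $n$. Morel proved that $L$ preserves connectivity over a field, and conjectured the same over regular schemes \cite[Thm.~6.1.8, Conj.~2]{Morel05}. Ayoub \cite{Ayoub06} found normal surfaces and regular schemes of higher dimension over which this fails.

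Schmidt and Strunk proposed to allow a loss of $d=\dim S$ degrees. They proved this bound for Dedekind schemes with infinite residue fields \cite[Thm.~4.16]{SS18}. It was extended to noetherian domains with infinite residue fields by Deshmukh, Hogadi, Kulkarni and Yadav \cite{DHKY}, and to all noetherian schemes by Druzhinin \cite{Dru19}. The most general result is due to Bouis and Kundu \cite{BK}. It holds unstably as well, and it covers quasi-compact quasi-separated (qcqs) schemes, with $d$ the valuative dimension. All these theorems allow a loss of one degree over a one-dimensional base, even for spheres. So does the connectivity theorem obtained from framed transfers in \cite{DKO}. For the $\PP^1$-stable sphere over $\ZZ$, R\"ondigs \cite{Rondigs} has shown that the negative stems vanish as groups.

\subsection*{Aim and results}
Our main theorem recovers one degree as soon as the spectrum contains a factor $\Gm$ (cf.~Theorems~\ref{thm:transfers} and~\ref{thm:main}).

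\begin{introtheorem}\label{intro:main}
Let $d\geq 1$ and let $S$ be a qcqs scheme of valuative dimension at most $d$, for example a noetherian scheme of dimension $d$. Let $E$ be an $n$-connective spectrum over $S$.
\begin{enumerate}
\item The spectrum $L(E\wedge\Gm)$ is $(n-d+1)$-connective.
\item If $\pi_nE$ admits finite \'etale transfers, then $LE$ itself is $(n-d+1)$-connective.
\end{enumerate}
\end{introtheorem}

There is no assumption on the singularities or the residue fields of $S$. For $d=1$, the conclusion is the one of Morel's original conjecture. Some hypothesis on the spectrum is needed for this (Example~\ref{ex:needed}). Neither further suspensions nor regularity of the base improve the bound (cf.~Theorem~\ref{thm:sharp}):

\begin{introtheorem}\label{intro:sharp}
Let $S$ be a noetherian scheme of finite dimension $d\geq1$ and let $q\geq 1$. There is an open subscheme $V\subseteq S$ with $\pi_{1-d}L\Sigma^\infty(V_+\wedge\Gm^{\wedge q})\neq0$. Hence the maximal loss of connectivity of a $q$-fold $\Gm$-suspension over $S$ is exactly $d-1$.
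\end{introtheorem}

In dimension one we draw the following consequences (cf.~Corollaries~\ref{cor:strict} and~\ref{cor:proper} and Theorem~\ref{thm:unstable}).

\begin{introtheorem}\label{intro:dedekind}
Let $S$ be a Dedekind scheme.
\begin{enumerate}
\item The homotopy sheaves of every motivic $\PP^1$-spectrum over $S$ are strictly $\AA^1$-invariant.
\item If $X$ is the complement of a relative strict normal crossings divisor in a smooth proper $S$-scheme, then $L\Sigma^\infty X_+$ is connective.
\item Suppose that all residue fields of $S$ are perfect. If $\cX$ is an $n$-connective pointed space over $S$, then so is the unstable $\AA^1$-localization of $\cX\wedge\Gm$. For instance, $\AA^{n+1}\setminus 0$ is $\AA^1$-$(n-1)$-connected over $\Spec\ZZ$.
\end{enumerate}
\end{introtheorem}

The proof of Theorem~\ref{intro:main} starts from the known bound, so only the lowest homotopy sheaf is at stake. This sheaf vanishes once it is known to be strictly $\AA^1$-invariant; a related deduction of connectivity from $\AA^1$-invariance is \cite[Prop.~4.15]{SS18}. It is built from subquotients of strictly $\AA^1$-invariant sheaves on the closed fibres. Section~\ref{sec:field} contains the geometric input: over any field, such subquotients are strictly $\AA^1$-invariant if they are compatible with finite \'etale transfers. This gives part (2) in Section~\ref{sec:transfers}. In Section~\ref{sec:suspension} we compare the two adjoints of a finite \'etale pullback on $\Gm$-suspensions. This produces enough transfers to deduce part (1). Section~\ref{sec:sharp} treats optimality.

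\section{Preliminaries}\label{sec:prelim}

Base schemes are qcqs of finite valuative dimension $\dim_v$. This dimension bounds the Krull dimension and equals it for noetherian schemes. Let $\Sm_S$ be the Nisnevich site of smooth $S$-schemes of finite presentation. A \emph{spectrum} over $S$ is a sheaf of spectra on $\Sm_S$, and we work in the stable $\infty$-category of these. A \emph{sheaf} is a sheaf of abelian groups, also regarded as an Eilenberg--Mac~Lane spectrum. It is \emph{strictly invariant} if this spectrum is $\AA^1$-local. The scheme $\Gm$ is pointed by $1$.

An $S$-scheme is \emph{essentially smooth} if it is a cofiltered limit of objects of $\Sm_S$ with affine \'etale transition maps. We evaluate sheaves and spectra on such schemes by taking colimits. Restriction to them commutes with $L$ and with homotopy sheaves. The \emph{stalks} are the values on henselian local schemes, and they detect equivalences \cite{CM}.

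\subsection*{Localization and base change}
Both spectra and $\AA^1$-local spectra are closed under colimits of presheaves, and $LE=|E(-\times\Delta^\bullet)|$. In particular, for a sheaf $F$, the spectrum $LF(Y)$ has an exhaustive increasing filtration with graded pieces
\begin{equation}\label{eq:skeleta}
R\Gamma(\AA^m_Y,F)[m],\qquad m\geq0.
\end{equation}

A finite scheme over a henselian local scheme is a finite disjoint union of henselian local schemes. Hence the direct image along a finite morphism commutes with homotopy sheaves. It also commutes with $L$ and with colimits. For $f$ smooth, $f_\sharp$ denotes the left adjoint of $f^*$. For a quasi-compact open immersion $j$ we write $j_!=j_\sharp$; this is extension by zero. If $i$ is a complementary closed immersion and $E$ is $\AA^1$-local, the gluing theorem gives a cofibre sequence
\begin{equation}\label{eq:gluing}
Lj_!j^*E\to E\to i_*Li^*E,
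\end{equation}
and likewise for pointed spaces (\cite[Thm.~3.2.21]{MV99}, \cite[App.~C]{Hoyois}). Let $S$ be local and let $i$ be the inclusion of its closed point. By continuity \cite[App.~C]{Hoyois} we get a cofibre sequence
\begin{equation}\label{eq:gluing2}
\colim_{j\colon U\hookrightarrow S} Lj_!j^*E\to E\to i_*Li^*E,
\end{equation}
where $U$ runs through the quasi-compact opens missing the closed point.

\subsection*{Known connectivity results}
The first theorem is \cite[6.1.8, 6.2.7, 6.2.13, 6.4.4]{Morel05}, with \cite{HK} supplying the presentation lemma over finite fields.

\begin{theorem}[Morel]\label{thm:morel}
Over a field, $L$ preserves connectivity and the homotopy sheaves of $\AA^1$-local spectra are strictly invariant. Strictly invariant sheaves are closed under kernels, images and cokernels, and their restriction maps to dense open subschemes are injective.
\end{theorem}

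Following \cite{BK}, call a spectrum $E$ \emph{perverse connective} if $E(Y)$ is $(-\dim_vY)$-connective for every henselian local essentially smooth $Y$. Connective spectra have this property. The next theorem collects the stable forms of \cite[2.3, 2.4, 2.6, 3.6, 3.8]{BK}. For noetherian schemes see also \cite{SS18,Dru19}.

\begin{theorem}\label{thm:known}
Suppose $\dim_vS\leq d$.
\begin{enumerate}
\item\label{known1} A quasi-compact open subscheme of a local scheme that misses the closed point has smaller valuative dimension.
\item\label{known2} If $E$ is perverse connective, then so is $LE$, and $E(Y)$ is $(-\dim_vY)$-connective for every essentially smooth $Y$.
\item\label{known3} Let $Y$ be henselian local and essentially smooth, with closed point over $s\in S$. Let $Y_\xi$ be its Zariski localization at the generic point of the fibre $Y_s$. Then $\dim_vY_\xi\leq\dim_v\cO_{S,s}$, and $\pi_nE(Y)\to\pi_nE(Y_\xi)$ is injective for all $n$ and all $\AA^1$-local $E$.
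\end{enumerate}
In particular, $LE$ is $(-d)$-connective if $E$ is connective.
\end{theorem}

\subsection*{Transfers}
Let $\FEt_S$ be the category whose objects are the finite \'etale maps $p\colon W\to B$ in $\Sm_S$ and whose morphisms are the cartesian squares. Give it the topology of Nisnevich coverings of $B$. A sheaf or spectrum $E$ defines two sheaves on this site, $E^{s}(p)=E(W)$ and $E^{t}(p)=E(B)$.

\begin{defi}
\emph{Finite \'etale transfers}, or simply \emph{transfers}, on a sheaf $F$ are given by a morphism $\tr\colon F^s\to F^t$ with $\tr_{\mathrm{id}}=\mathrm{id}$ and $\tr_{p_1\sqcup p_2}=\tr_{p_1}+\tr_{p_2}$ for any two covers $p_1,p_2$ of the same scheme. Transfers on a spectrum are defined in the same way, with the two identities holding up to natural homotopies.
\end{defi}

Compatibility with composition will not be needed. Examples are sheaves with transfers in Voevodsky's sense, \'etale sheaves with their trace maps, and the homotopy sheaves of motivic $\PP^1$-spectra (see e.g.~\cite[Thm.~1.1]{Bac22}). Transfers extend to essentially smooth schemes, compatibly with all base changes.

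\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item Transfers pass to kernels and cokernels of compatible morphisms of sheaves, to Eilenberg--Mac~Lane spectra and to homotopy sheaves.
\item Let $\Phi$ be a functor built by composition, fibres and colimits from the functors $L$, $j_!j^*$, $j_*j^*$ and their units and counits, where $j$ ranges over quasi-compact open immersions into $S$. If $E$ has transfers, then so has $\Phi E$. The natural maps between such spectra are compatible with transfers.
\end{enumerate}
\end{lemma}
\begin{proof}
The stalks of $E^s$ and $E^t$ are finite sums of stalks of $E$, taken over the same point of $S$. So $(-)^s$ and $(-)^t$ are t-exact, which gives (1). The three functors in (2) are also defined for sheaves on $\FEt_S$, and on the analogous site of pairs $(p_1,p_2)$. They commute with $(-)^s$ and $(-)^t$. For $L$ and $j_*j^*$ this is clear from the formulas, and for $j_!j^*$ it is seen on stalks. Now apply $\Phi$ to $\tr$ and to the two homotopies.
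\end{proof}

\section{Subsheaves with transfers over a field}\label{sec:field}

In this section $k$ is an arbitrary field, $N$ is a strictly invariant sheaf with transfers on $\Sm_k$, and $N'\subseteq N$ is a subsheaf stable under the transfers. The letter $K$ denotes the function field of a connected smooth $k$-scheme. Our goal is the following.

\begin{theorem}\label{thm:field}
The sheaf $N'$ is strictly invariant.
\end{theorem}

\begin{remark}
The model for this statement is Voevodsky's strict invariance theorem \cite{Voe00}, with its framed versions \cite{GP,Dru21}. Those theorems need no ambient sheaf $N$, but they use transfers along ramified covers, which we do not have.
\end{remark}

We will show that a section of $N$ lies in $N'$ if it does so generically, and that $H^m(\AA^m_K,N')=0$ for $m\geq1$. Both facts come from pushing a local section forward to affine space along a finite map. In positive characteristic this map can be made \'etale. In characteristic zero we cancel the poles along the branch locus by means of Kummer covers.

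\subsection*{Two lemmas on finite covers}
The first lemma is a form of Abhyankar's trick, as in \cite{Kedlaya} and \cite[Prop.~5.2.1]{Achinger}.

\begin{lemma}\label{lem:abhyankar}
Suppose $\operatorname{char}k=p>0$. Let $t\colon X\to\AA^c_K$ be \'etale with $X$ affine, and let $x\in X$ be a closed point. There is a finite \'etale map $\varphi\colon X\to\AA^c_K$ with $\varphi\equiv t$ modulo $\fm_x^2$.
\end{lemma}
\begin{proof}
Choose a Noether normalization $h_1,\dots,h_c$. Substituting $h_i$ into the minimal polynomial of $h_i(x)$, we may assume $h_i\in\fm_x$. Choose finitely many generators $e_j$ of the $K[h]$-module $\cO(X)$ and write $t_ie_j=\sum_l a_{ijl}(h)e_l$. Let $Q>1$ be a power of $p$ exceeding the degrees of all $a_{ijl}$, and put $\varphi_i=t_i+h_i^Q$. Then $\varphi$ is \'etale and congruent to $t$. We have $h_i^Qe_j=\varphi_ie_j-\sum_la_{ijl}(h)e_l$. By induction on the degree in $h$, the elements $h^\alpha e_j$ with all $\alpha_i<Q$ generate $\cO(X)$ over $K[\varphi]$.
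\end{proof}

\begin{lemma}\label{lem:branch}
Let $\psi\colon Y'\to Y$ be a finite morphism of henselian local essentially smooth $k$-schemes, \'etale over the complement of a divisor $Z\subset Y$. Suppose that $Y'$ is the henselization of $\AA^1_D$ at the origin of the closed fibre, with $D$ henselian local and essentially smooth, and that $\psi^{-1}(Z)_{\rm red}$ is the zero section. Let $r\colon Y'\to D\subset Y'$ be the retraction. Then for every $g\in N(Y')$, the section $\tr_\psi(g-r^*g)\in N(Y\setminus Z)$ extends to $Y$.
\end{lemma}
\begin{proof}
Let $\cY$ be the henselization of $Y\times\AA^1$ along $Z\times\AA^1$. Then $\cY'=Y'\times_Y\cY$ is henselian along $D\times\AA^1$. Scalar multiplication on $\AA^1_D$ defines a map $\cY'\to\AA^1_D$ sending $D\times\AA^1$ to the zero section. By the henselian property it lifts to a map $\mu\colon\cY'\to Y'$. By uniqueness of such lifts, $\mu$ restricts to $r$ over $0\in\AA^1$ and to the identity over $1$.

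The boundary of $\tr(\mu^*g)$ lies in $H^1_{Z\times\AA^1}(\cY,N)$. By excision and strict invariance, pullback identifies this group with $H^1_Z(Y,N)$. Hence the restrictions of this class to $0$ and to $1$ agree. They are the boundaries of $\tr_\psi(r^*g)$ and $\tr_\psi(g)$.
\end{proof}

\subsection*{Moving sections to affine space}

\begin{proposition}\label{prop:moving}
Let $c\geq1$ and let $y\in\AA^c_K$ be a closed point, assumed to be the origin if $\operatorname{char}k=0$. Let $t\colon X\to\AA^c_K$ be \'etale, with $X$ affine and connected, $t^{-1}(y)=\{x\}$ and $k(x)=k(y)$. Let $g\in N'(X\setminus x)$.
\begin{enumerate}
\item\label{mov1} If $g$ extends to $N(X)$, then the germ of the extension lies in $N'(X^h_x)$.
\item\label{mov2} If $c=1$, there is a section $g'\in N(\AA^1_K\setminus y)$, generically in $N'$, such that $t^*g'-g$ extends to $N(X)$.
\end{enumerate}
\end{proposition}
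\begin{proof}
We will choose a finite map $\varphi\colon X\to\AA^c_K$ congruent to $t$ modulo $\fm_x^2$. It identifies $X^h_x$ with the henselization of $\AA^c_K$ at $y$. We will also choose a linear projection $\AA^c_K\to\AA^{c-1}_K$. Let $T$ be the henselization of $\AA^{c-1}_K$ at the image of $y$, and regard $y$ as a point of $\AA^1_T$. We then construct a closed subscheme $\Delta\subset\AA^1_T$, finite over $T$ and missing $y$, and a section $g'\in N(\AA^1_T\setminus y)$ such that
\begin{itemize}
\item[(a)] $g'$ lies in $N'$ on the complement of $\Delta\cup y$, and
\item[(b)] the section $\varphi^*g'-g$ on $X^h_x\setminus x$ extends to $N'(X^h_x)$.
\end{itemize}

\emph{Step 1: positive characteristic.} Take $\varphi$ from Lemma~\ref{lem:abhyankar}, any projection, $\Delta=\emptyset$ and $g'=\tr_\varphi(g)$. Over the henselization at $y$, the cover $\varphi$ splits into $X^h_x$ and a finite \'etale scheme mapping to $X\setminus x$. Additivity of the transfer gives (b).

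\emph{Step 2: the choices in characteristic zero.} Complete $t$ to a closed embedding $(t,z)\colon X\to\AA^{c+l}_K$ with $z_j\in\fm_x^2$. Put $\varphi=t+\Lambda z$ for a general $c\times l$ matrix $\Lambda$. This is a general linear projection, hence finite. The pairs $(x',\Lambda)$ with $x'\neq x$ and $t(x')+\Lambda z(x')=0$ form an affine space bundle over $\{z\neq0\}\subset X$, of total dimension $cl$ if nonempty. By generic smoothness its general fibre over the space of matrices is \'etale. So $\varphi$ is \'etale over $y$.

Choose a hypersurface $\Delta_0$ that misses $y$ and contains the branch locus, and put $D=\varphi^{-1}(\Delta_0)_{\rm red}$. Projection from $y$ gives a map $D\to\PP^{c-1}_K$, which is \'etale over a dense open subset. Hence the projection along a general line through $y$ makes $\Delta_0$ finite over $\AA^{c-1}_K$, and makes $D$ \'etale over the image of $y$. Let $\Delta$ be the base change of $\Delta_0$ to $T$. The base change of $D$ is a disjoint union of local schemes $D_\nu$, finite \'etale over $T$.

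\emph{Step 3: cancelling the poles.} Let $X_\nu$ be the henselization of $X$ at the closed point of $D_\nu$. Since $D_\nu$ is \'etale over $T$, there is a retraction $r\colon X_\nu\to D_\nu$ over $T$. Let $v$ be the coordinate of $\AA^1_T$ and put $a=\varphi^*v|_{D_\nu}$. If $\varphi^*v-r^*a$ vanishes at a point $\xi\in X_\nu$, then $\varphi(\xi)=\varphi(r(\xi))\in\Delta$. So the zero set of this function is $D_\nu$, and
\[
\varphi^*v=r^*a+ws^e
\]
with $s$ an equation of $D_\nu$, $w$ a unit and $e\geq1$. After extracting an $e$-th root by Hensel's lemma and changing $s$, we may assume that $w$ comes from $D_\nu$. The map $(r,s)$ identifies $X_\nu$ with the henselization of $\AA^1_{D_\nu}$ at the origin of the closed fibre. It identifies $\varphi$ with the germ of the finite map
\[
\psi_\nu\colon\AA^1_{D_\nu}\to\AA^1_T,\qquad v=a+ws^e,
\]
which is \'etale away from $s=0$. As $D_\nu$ maps to $X\setminus x$, we have $g|_{D_\nu}\in N'(D_\nu)$. Let $g_\nu$ be its pullback to $\AA^1_{D_\nu}$ and define
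\[
g'=\tr_\varphi(g)-\sum_\nu\tr_{\psi_\nu}(g_\nu)\ \in\ N'\bigl(\AA^1_T\setminus(\Delta\cup y)\bigr).
\]

Let $Y$ be the henselization of $\AA^1_T$ at a closed point of $\Delta$. Over $Y$, the cover $\varphi$ is the disjoint union of those $X_\nu$ that lie over this point. The cover $\bigsqcup_\nu\psi_\nu$ is the disjoint union of the same $X_\nu$ and a finite \'etale $Y$-scheme. So Lemma~\ref{lem:branch} shows that $g'$ extends to $N(Y)$. Since $\Delta$ is finite over $T$, the union of these $Y$ is a limit of Nisnevich neighbourhoods of $\Delta$. Hence $g'$ extends to $N(\AA^1_T\setminus y)$. Property (b) follows as in Step~1, because $\varphi$ and all $\psi_\nu$ are \'etale over $y$.

\emph{Step 4: proof of \eqref{mov1}.} By (b), $g'$ extends to $N(\AA^1_T)=N(T)$. Some constant section of $\AA^1_T$ misses $\Delta\cup y$, since either $K$ is infinite or $\Delta$ is empty. Restricting to it and using (a) gives $g'\in N'(T)$. Now (b) and the injectivity of $N(X^h_x)\to N(X^h_x\setminus x)$ give the claim.

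\emph{Step 5: proof of \eqref{mov2}.} Here $T=\Spec K$. By (b), it suffices to show that $t$ and $\varphi$ induce the same map $H^1_y(\AA^1_K,N)\to H^1_x(X,N)$. Consider $h=(1-\tau)t+\tau\varphi\colon X\times\AA^1\to\AA^1_K$. The map $(h,\tau)$ is \'etale along $x\times\AA^1$, so $x\times\AA^1$ is open and closed in $h^{-1}(y)$. Thus $h$ induces a map to $H^1_{x\times\AA^1}(X\times\AA^1,N)\cong H^1_x(X,N)$. It restricts to $t^*$ at $\tau=0$ and to $\varphi^*$ at $\tau=1$.
\end{proof}

\begin{corollary}\label{cor:saturated}
Let $X\in\Sm_k$ be connected. A section $g\in N(X)$ that lies in $N'$ at the generic point lies in $N'(X)$.
\end{corollary}
\begin{proof}
We show that the germ at $x\in X$ lies in $N'(X^h_x)$, by induction on the codimension $c$ of $x$. Let $c\geq1$. By induction, the image of $g$ in $N/N'$ vanishes on the punctured spectrum of $\cO_{X,x}$.

Choose \'etale coordinates $t_1,\dots,t_n$ near $x$, numbered so that $t_{c+1},\dots,t_n$ give a transcendence basis of $k(x)$. Let $K$ be the separable closure of $k(t_{c+1},\dots,t_n)$ in $k(x)$. The scheme $X'=X\times_{\AA^{n-c}}\Spec K$ has a closed point $x'$ over $x$ with the same residue field and the same henselization. Near $x'$ it is \'etale over $\AA^c_K$. If $y$ is the image of $x'$, then $k(x')/k(y)$ is separable and purely inseparable, hence trivial. In characteristic zero $y$ is rational, and we translate it to the origin. After shrinking $X'$ we have $g\in N'(X'\setminus x')$, and Proposition~\ref{prop:moving}\eqref{mov1} applies.
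\end{proof}

\subsection*{Top cohomology of affine spaces}

\begin{lemma}\label{lem:top}
We have $H^m(\AA^m_K,N')=0$ for all $K$ and all $m\geq1$.
\end{lemma}
\begin{proof}
Let $m=1$. For a closed point $y$, let $K_y$ be the fraction field of the henselian local ring $\cO^h_y$. Then $H^1(\AA^1_K,N')$ is the cokernel of
\[
N'(K(\AA^1))\to\bigoplus_yN'(K_y)/N'(\cO^h_y).
\]
Given $g\in N'(K_y)$, it suffices to find $g'\in N'(\AA^1_K\setminus y)$ with $g'-g\in N'(\cO^h_y)$. If the characteristic is positive or $y$ is rational, this follows from Proposition~\ref{prop:moving}\eqref{mov2} and Corollary~\ref{cor:saturated}. Otherwise, solve the problem at the canonical rational point of $\AA^1_{k(y)}$ over $y$, and transfer the solution along $\AA^1_{k(y)}\to\AA^1_K$.

Let $m\geq2$. We work on the small Nisnevich site of $Y=\AA^m_K$, with generic point $\eta$. The sheaf $\eta_*\eta^*N'$ is acyclic and contains $N'$. The quotient is the union of its subsheaves $C_D$ of sections supported on a hypersurface $D$. Let $G_D\subseteq\eta_*\eta^*N'$ be the preimage of $C_D$. Every class in $H^m(Y,N')$ is then a boundary for one of the sequences
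\[
0\to N'\to G_D\to C_D\to0.
\]
After an automorphism of $Y$, the projection $\rho\colon Y\to B=\AA^{m-1}_K$ is finite on $D$. By the case $m=1$, the sheaf $R^1\rho_*N'$ vanishes over the generic point of $B$. So the cokernel of $\rho_*G_D\to\rho_*C_D$ is a union of sheaves supported in dimension at most $m-2$. The Nisnevich cohomological dimension is bounded by the dimension, and therefore
\[
H^{m-1}(B,\rho_*G_D)\to H^{m-1}(B,\rho_*C_D)=H^{m-1}(Y,C_D)
\]
is surjective. This map factors through $H^{m-1}(Y,G_D)$. Hence the boundary map vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
The inclusion $N'\subseteq N$ factors through $\pi_0LN'$. By Theorem~\ref{thm:morel}, the image $N''$ of $\pi_0LN'\to N$ is strictly invariant. By \eqref{eq:skeleta} and Lemma~\ref{lem:top}, the map $N'(K)\to\pi_0LN'(K)$ is surjective. So $N'(K)=N''(K)$ for all $K$, and Corollary~\ref{cor:saturated} gives $N'=N''$.
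\end{proof}

\section{Stable $\AA^1$-connectivity with transfers}\label{sec:transfers}

We now prove the second part of Theorem~\ref{intro:main}. Call a sheaf with transfers \emph{good} if all its subsheaves stable under transfers are strictly invariant. Strictly invariant sheaves are closed under filtered colimits and satisfy two-out-of-three in short exact sequences. Hence, among sheaves with transfers, the good ones are closed under subobjects, quotients, extensions and filtered colimits.

\subsection*{Sheaves on the closed fibre}

\begin{lemma}\label{lem:fibre}
Let $S$ be local with closed point $i\colon\Spec k\to S$, and let $N$ be a strictly invariant sheaf on $\Sm_k$. Then $i_*N$ is good for any choice of transfers on it.
\end{lemma}
\begin{proof}
We use the lifting results \cite[Tags 04D1, 07M7, 07M8, 09ZS]{Stacks}. A smooth affine $k$-scheme $B$ is the closed fibre of a smooth affine $S$-scheme. Let $\tilde B$ be the henselization of such a lift along $B$, so that $(i_*N)(\tilde B)=N(B)$. Every morphism $B'\to B$ extends to a morphism $\tilde B'\to\tilde B$, and any extension induces the given restriction map of $N$. Affine \'etale $B$-schemes lift to \'etale $\tilde B$-schemes. Finite \'etale covers $W\to B$ lift uniquely to finite \'etale covers, which are again of the form $\tilde W\to\tilde B$.

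Let $P\subseteq i_*N$ be stable under transfers. By these remarks, the transfer $N(W)\to N(B)$ along $\tilde W\to\tilde B$ and the subgroup $N'(B):=P(\tilde B)$ of $N(B)$ do not depend on the lifts and are compatible with pullback. The stalks of $i_*N$ vanish off the closed fibre. So a section of $N(B)$ lies in $N'(B)$ if and only if its germs at the points of $B$ lie in the stalks of $P$. Hence $N'$ is a Nisnevich subsheaf and $P=i_*N'$. By gluing, the transfers and $N'$ extend from affine schemes to $\Sm_k$. By Theorem~\ref{thm:field}, $N'$ is strictly invariant, and so is $i_*N'$.
\end{proof}

\subsection*{The lowest homotopy sheaf}

\begin{proposition}\label{prop:lowest}
Let $S$ be local with $\dim_vS\leq d$. Let $G$ be an $\AA^1$-local, perverse connective spectrum with transfers. Then $\pi_{-d}G$ is good.
\end{proposition}
\begin{proof}
Say that $G$ is \emph{supported} on a closed subset $A\subseteq S$ if it vanishes on all smooth schemes over $S\setminus A$. We use induction on the Krull dimension of $A$, starting with $A=\emptyset$. All spectra and maps below carry transfers by Lemma~\ref{lem:formal}.

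For a quasi-compact open $j\colon U\hookrightarrow S$ missing the closed point, put $G_U=Lj_!j^*G$. By \eqref{eq:gluing2} there is an exact sequence
\[
\colim_U\pi_{-d}G_U\to\pi_{-d}G\to i_*\pi_{-d}Li^*G.
\]
The last term is good by Theorem~\ref{thm:morel} and Lemma~\ref{lem:fibre}. It remains to show that each $\pi_{-d}G_U$ is good.

The stalks of $j_!j^*G$ are stalks of $G$ or zero. So $G_U$ is perverse connective by Theorem~\ref{thm:known}\eqref{known2}. The formula for $L$ shows that it is supported on $\overline{A\cap U}$. Put
\[
G'=\fib(G_U\to j_*j^*G_U).
\]
Let $Y$ be henselian local. Then either $Y\times_SU=Y$, or $\dim_v(Y\times_SU)<\dim_vY$. In both cases $G'(Y)$ is $(-\dim_vY)$-connective, so $G'$ is perverse connective. It is supported on $A'=\overline{A\cap U}\setminus U$. As $A\cap U$ is quasi-compact, every point of $A'$ is a proper specialization of a point of $A\cap U$. Hence $\dim A'<\dim A$, and $\pi_{-d}G'$ is good by induction.

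By Theorem~\ref{thm:known}\eqref{known3}, the stalk of $\pi_{-d}(j_*j^*G_U)$ at $Y$ injects into $\pi_{-d}\bigl(G_U(Y_\xi\times_SU)\bigr)$. We have $\dim_v(Y_\xi\times_SU)\leq d-1$. To see this, apply Theorem~\ref{thm:known}\eqref{known1} to $S$ if the closed point of $Y$ lies over $U$, and to $Y_\xi$ otherwise. So this group is zero, and $\pi_{-d}G_U$ is a quotient of $\pi_{-d}G'$.
\end{proof}

\begin{theorem}\label{thm:transfers}
Let $d\geq1$ and $\dim_vS\leq d$. If $E$ is connective and $\pi_0E$ admits transfers, then $LE$ is $(1-d)$-connective.
\end{theorem}
\begin{proof}
The claim concerns stalks, so we may assume that $S$ is local. By Theorem~\ref{thm:known}, $L\tau_{\geq1}E$ is $(1-d)$-connective. We may therefore replace $E$ by the sheaf $F=\pi_0E$. The spectrum $LF$ is $(-d)$-connective, and $Q=\pi_{-d}LF$ is strictly invariant by Proposition~\ref{prop:lowest}. Thus
\[
[LF,Q[-d]]=[F,Q[-d]]=0,
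\]
because $d\geq1$. In particular the truncation map $LF\to Q[-d]$ is zero, and $Q=0$.
\end{proof}

\begin{corollary}\label{cor:strict}
Suppose $\dim_vS\leq1$. If all homotopy sheaves of an $\AA^1$-local spectrum $E$ admit transfers, then they are strictly invariant. This applies to the homotopy sheaves, in every weight, of a motivic $\PP^1$-spectrum.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:transfers}, $L\tau_{\geq n}E$ is $n$-connective. So its map to $E$ factors through $\tau_{\geq n}E$. This exhibits $\tau_{\geq n}E$ as a retract of $L\tau_{\geq n}E$. Hence all $\tau_{\geq n}E$ are $\AA^1$-local, and so are the cofibres $(\pi_nE)[n]$.
\end{proof}

\section{Stable $\AA^1$-connectivity of $\Gm$-suspensions}\label{sec:suspension}

For $q\geq0$, let $\cC_q(S)$ be the smallest class of $\AA^1$-local spectra that is closed under colimits and extensions and contains $L\Sigma^\infty(X_+\wedge\Gm^{\wedge q})$ for all $X\in\Sm_S$. It contains $L(E\wedge\Gm^{\wedge q})$ for every connective $E$. We have $\cC_{q+1}\subseteq\cC_q$, and these classes are preserved by $Lf^*$ and $Lf_\sharp$. The quotient $\TT^q=\AA^q/(\AA^q\setminus0)$ is $\AA^1$-equivalent to $S^q\wedge\Gm^{\wedge q}$. Using a trivializing cover, we get
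\begin{equation}\label{eq:thom}
L(E\wedge\Th(\mathcal V))\in\cC_r(S)[r]
\end{equation}
for $E$ connective and $\mathcal V$ a vector bundle of rank $r$ on $S$.

\begin{remark}
That $\Gm$-suspensions tend to acquire transfers is an idea from the theory over perfect fields; see Levine \cite{Levine}, Bachmann--Yakerson \cite{BY} and Bachmann \cite{Bac20}. The argument below works over any base. The filtration it uses is analogous to the filtration by isotropy in equivariant homotopy theory (cf.~\cite{Bac22}).
\end{remark}

\subsection*{The Wirthm\"uller map}
Let $p\colon W\to B$ be finite \'etale and let $G$ be a spectrum over $W$. The diagonal of $W\times_BW$ makes $G$ a summand of $p^*p_*G$. The inclusion of this summand is adjoint to a map
\[
\omega\colon p_\sharp G\to p_*G.
\]
For $T$ henselian local over $B$, the stalk $p_*G(T)$ is the sum of the $G(V)$ over the connected components $V$ of $T\times_BW$. The map $\omega$ is the inclusion of the summands with $V$ of degree one over $T$. Put $\Theta(G)=L\fib(\omega)$. This functor is exact, preserves colimits and depends only on $LG$.

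\begin{lemma}\label{lem:wirth}
For every sheaf $F$ on $\Sm_W$ and every $q\geq1$, we have $\Theta(F\wedge\Gm^{\wedge q})\in\cC_{2q}(B)[q-1]$.
\end{lemma}
\begin{proof}
Since $\TT^q$ is a sheaf of pointed sets, $G=F\wedge\TT^q$ is a sheaf. Its stalk at a henselian local $V$ is $F(V)\otimes\ZZ[\fm_V^{\oplus q}]$, where $\ZZ[-]$ is the free abelian group on a set. We must show that $L(p_*G/p_\sharp G)$ lies in $\cC_{2q}(B)[2q]$.

For the direct image of a sheaf along a finite \'etale map, let $\Fil_n$ be the subsheaf generated by the sections supported on an open and closed subscheme of degree at most $n$. Its stalk at $T$ is the sum over the components $V$ of degree at most $n$. This filtration of $p_*G$ is finite and $\Fil_1=p_\sharp G$. So it suffices to prove
\begin{equation}\label{eq:graded}
L\gr_n(p_*G)\in\cC_{qn}(B)[qn].
\end{equation}

Let $r_n\colon B_n\to B$ be the finite \'etale scheme parametrizing the open and closed subschemes of $W$ of degree $n$, and let $p_n\colon V_n\to B_n$ be the universal one. We write $F$ and $G$ also for the restrictions to $V_n$. Extension by zero gives a map $r_{n\sharp}\gr_n(p_{n*}G)\to\gr_n(p_*G)$, which is an isomorphism on stalks. Let $\mathcal V$ be the vector bundle $p_{n*}\cO^q$ of rank $qn$ on $B_n$. We claim that
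\[
\gr_n(p_{n*}G)\cong\gr_n(p_{n*}F)\wedge\Th(\mathcal V).
\]
Both sides receive a natural map from $p_{n*}F\otimes\ZZ[\mathcal V]$, and we check on stalks that they are the same quotient of it. Let $T$ be henselian local over $B_n$ and put $V=T\times_{B_n}V_n$. If $V$ is disconnected, both stalks are zero. If $V$ is connected, then $\fm_V=\fm_T\cO_V$. So an element of $\mathcal V(T)=\cO(V)^q$ vanishes at the closed point of $T$ if and only if it lies in $\fm_V^{\oplus q}$. Both stalks are then $F(V)\otimes\ZZ[\fm_V^{\oplus q}]$. This proves the claim, and \eqref{eq:graded} follows from \eqref{eq:thom}.
\end{proof}

\subsection*{Constructing transfers}
Put $\cD_2=\cC_0[1]$, and let $\cD_1$ be generated under colimits and extensions by $\cC_0[1]$ and $\cC_2$. These classes are chosen so that $\cC_{2q}[q-1]\subseteq\cD_q$ for $q=1,2$.

\begin{proposition}\label{prop:construct}
Let $q\in\{1,2\}$ and $E\in\cC_q(S)$. There is a cofibre sequence $E'\to E\to H$ of $\AA^1$-local spectra such that $E'\in\cD_q(S)$, the sheaves $\pi_nH$ vanish for $n>0$, and $\pi_0H$ admits transfers.
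\end{proposition}
\begin{proof}
Let $p\colon W\to B$ be a finite \'etale map in $\Sm_S$. We first show
\begin{equation}\label{eq:classes}
\Theta(\cC_q(W))\subseteq\cD_q(B)\qquad\text{and}\qquad p_*\cD_q(W)\subseteq\cD_q(B).
\end{equation}
For the first inclusion it suffices to treat $G\wedge\Gm^{\wedge q}$ with $G$ connective. The layers $\pi_0G$ and $(\pi_1G)[1]$ are covered by Lemma~\ref{lem:wirth}. For $\tau_{\geq2}G$, the fibre of $\omega$ is $1$-connective, so its localization lies in $\cC_0(B)[1]$. For the second inclusion, $p_*$ preserves $\cC_0$ since it preserves connectivity and commutes with $L$. If $G\in\cC_2(W)$, then $p_*G$ is the cofibre of $\Theta(G)\to Lp_\sharp G$, and both terms lie in $\cD_1(B)$.

The class $\cD_q(S)$ is the connective part of a t-structure \cite[Prop.~1.4.4.11]{Lurie}. This gives a cofibre sequence $E'\to E\to H$ with $E'\in\cD_q(S)$ and $H$ in the right orthogonal $\cD_q(S)^\perp$. In particular, $\pi_n(H(X))=0$ for $n>0$, and $X\mapsto\pi_0(H(X))$ is the sheaf $\pi_0H$. By adjunction, the orthogonals are preserved by smooth pullbacks and by arbitrary direct images. We denote restrictions by subscripts.

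The spectrum $\Theta(H_W)$ is an extension of $\Theta(E'_W)[1]$ by $\Theta(E_W)$. The first of these is the cofibre of $Lp_\sharp E'_W\to p_*E'_W$. Hence $\Theta(H_W)\in\cD_q(B)$ by \eqref{eq:classes}. It follows that
\begin{equation}\label{eq:unique}
\omega^*\colon[p_*H_W,H']\longrightarrow[p_\sharp H_W,H']=[H_W,p^*H']
\end{equation}
is bijective for all $H'\in\cD_q(B)^\perp$. Take $H'=H_B$. We obtain a unique class $\tr_p\colon p_*H_W\to H_B$ whose pullback to $W$ is the identity on the diagonal summand.

By uniqueness, $\tr_{\mathrm{id}}=\mathrm{id}$ and $\tr_p$ is additive. Let $f\colon B'\to B$ be any morphism in $\Sm_S$, and let $p'\colon W'\to B'$ be the base change of $p$. Consider the two composites
\[
p_*H_W\to H_B\to f_*H_{B'}\qquad\text{and}\qquad p_*H_W\to f_*p'_*H_{W'}\to f_*H_{B'}.
\]
After pullback to $W$, both are given on the diagonal summand by restriction along $W'\to W$. They agree by \eqref{eq:unique} for $H'=f_*H_{B'}$. Evaluating on $B$ gives transfers on $\pi_0H$.
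\end{proof}

\subsection*{The main theorem}

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $\dim_vS\leq d$. Every object of $\cC_1(S)$ is $(1-d)$-connective. In particular, $L(E\wedge\Gm)$ is $(n-d+1)$-connective if $E$ is $n$-connective.
\end{theorem}
\begin{proof}
Let $\mathcal G$ be the class of $(1-d)$-connective $\AA^1$-local spectra. It is closed under colimits and extensions. We claim that $\cD_q\subseteq\mathcal G$ implies $\cC_q\subseteq\mathcal G$ for $q=1,2$.

Let $F=\Sigma^\infty(X_+\wedge\Gm^{\wedge q})$, and let $E'\to LF\to H$ be given by Proposition~\ref{prop:construct}. Since $E'\in\mathcal G$, the map $\pi_{-d}LF\to\pi_{-d}H$ is injective. As $F$ is connective, $F\to H$ factors through $\tau_{\geq0}H=\pi_0H$. Hence $LF\to H$ factors through $L\pi_0H$. But $\pi_{-d}L\pi_0H=0$ by Theorem~\ref{thm:transfers}. So $\pi_{-d}LF=0$, and the lower homotopy sheaves vanish by Theorem~\ref{thm:known}. This proves the claim.

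By Theorem~\ref{thm:known} we have $\cD_2\subseteq\mathcal G$. The claim for $q=2$ gives $\cC_2\subseteq\mathcal G$, and thus $\cD_1\subseteq\mathcal G$. The claim for $q=1$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:proper}
Let $S$ be normal and noetherian of dimension at most $d$, with $d\geq1$. Let $X$ be the complement of a relative strict normal crossings divisor in a smooth proper $S$-scheme $\bar X$. Then $L\Sigma^\infty X_+$ is $(1-d)$-connective.
\end{corollary}
\begin{proof}
Remove the smooth components of the divisor one at a time. By homotopy purity \cite[Thm.~3.2.23]{MV99} and \eqref{eq:thom}, the fibre of $L\Sigma^\infty X_+\to L\Sigma^\infty\bar X_+$ lies in $\cC_1(S)$. So it suffices to treat $\bar X$, or equivalently the sheaf $F=\ZZ[\bar X]$.

By Theorem~\ref{thm:known}\eqref{known3} and \eqref{eq:skeleta}, it is enough to show that $H^e(Y,F)=0$ for $Y$ essentially smooth, noetherian, normal and integral of dimension at most $e$, where $e\geq1$. On the small site of $Y$, the sheaf $F$ embeds into the acyclic sheaf $\eta_*\eta^*F$, with $\eta$ the generic point. Rational maps to $\bar X$ are defined in codimension one. So the quotient is a union of sheaves supported in codimension at least two, and its $H^{e-1}$ vanishes.
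\end{proof}

\subsection*{The unstable case in dimension one}
Write $L_{\rm mot}$ for the unstable localization. Over a perfect field we use the following results of Morel (\cite[5.46, 6.1, 6.2, 6.38]{Morel12}, see also \cite{Bac24}). The functor $L_{\rm mot}$ preserves connectivity. The sheaf $\pi_1$ of a pointed $\AA^1$-local space is \emph{strongly invariant}, which means that its classifying space is $\AA^1$-local. Strongly invariant abelian sheaves, in particular the higher homotopy sheaves, are strictly invariant.

\begin{theorem}\label{thm:unstable}
Let $S$ be a Dedekind scheme whose residue fields at all points are perfect. If $\cX$ is an $n$-connective sheaf of pointed spaces, then $\cY=L_{\rm mot}(\cX\wedge\Gm)$ is $n$-connective.
\end{theorem}
\begin{proof}
For $n\leq1$ this follows from \cite[Cor.~2.3.22]{MV99}. Let $n\geq2$. We may assume that $S$ is the spectrum of a discrete valuation ring, with generic point $j$ and closed point $i$. By \cite[Thm.~3.9]{BK}, $L_{\rm mot}$ lowers connectivity by at most one over $S$. So we must show that $Q=\pi_{n-1}\cY$ is trivial.

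Put $G=\pi_nj^*\cY$ and $E=j^*L\Sigma^\infty(\cX\wedge\Gm)[-n]$. Then $G=\pi_0E$, since both are the universal strictly invariant sheaf under $j^*\pi_n(\cX\wedge\Gm)$. The spectrum $Lj_!E$ is connective by Theorem~\ref{thm:main}, and $Lj_!\tau_{\geq1}E$ is connective by Theorem~\ref{thm:known}. Hence $Lj_!G$ is connective.

By Theorem~\ref{thm:known}\eqref{known3}, the higher direct images under $j$ of a strictly invariant sheaf vanish: their stalks inject into the cohomology of a field. By the Postnikov tower, $j_*j^*\cY$ is therefore $n$-connective with $n$-th homotopy sheaf $j_*G$. Put $M=\pi_0Li^*j_*G$. By \eqref{eq:gluing} and the connectivity of $Lj_!G$, the map $j_*G\to i_*M$ is surjective. By adjunction, every map $j_*G\to i_*Z$ with $Z$ strictly invariant comes from a map $M\to Z$.

The fibre of $\cY\to j_*j^*\cY$ is $\AA^1$-local and trivial over the generic point. By the gluing theorem, it is the direct image of a pointed $\AA^1$-local space over the closed point. Let $N$ be the sheaf $\pi_{n-1}$ of that space. We get an exact sequence
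\[
j_*G\to i_*N\to Q\to1,
\]
in which the first map has central image. The centre $Z$ of $N$ is $\pi_1$ of the $\AA^1$-local space of self-maps of $BN$, based at the identity. So it is strictly invariant (cf.~\cite{CH}). Hence $Q=i_*(N/N')$, where $N'$ is the image of a map $M\to Z$ and thus strictly invariant.

In the fibre sequence $K(N,n-1)\to K(N/N',n-1)\to K(N',n)$, the fibre and the base are $\AA^1$-local. The base is connected, so the fibration is locally trivial over each of its sections. Hence the total space is $\AA^1$-local, and so is its direct image $K(Q,n-1)$. The truncation map $\cY\to K(Q,n-1)$ is null on the $n$-connective space $\cX\wedge\Gm$. It is therefore null, and $Q$ is trivial.
\end{proof}

The example in Theorem~\ref{intro:dedekind} follows, as $\AA^{n+1}\setminus0$ is $\AA^1$-equivalent to $S^n\wedge\Gm^{\wedge(n+1)}$.

\section{Optimality}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
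Let $S$ be noetherian of finite dimension $d\geq1$ and let $q\geq1$. Then there is an open subscheme $V\subseteq S$ with $\pi_{1-d}L\Sigma^\infty(V_+\wedge\Gm^{\wedge q})\neq0$.
\end{theorem}

We take for $V$ the complement of $d$ divisors with a non-reduced common intersection. The class is detected in the $K$-theory of this intersection. We use the standard properties of the $K$-theory spectrum $\KK$ from \cite{TT}.

\subsection*{Construction of a class}
Let $A$ be a noetherian local ring, with elements $\pi,t_1,\dots,t_{d-1}$ of the maximal ideal and units $\tau_2,\dots,\tau_q$. Fix $e\geq1$ and put
\[
f_i=t_i\quad(i<d),\qquad f_d=\pi^e-t_1-\dots-t_{d-1}.
\]
Let $V\subseteq\Spec A$ be the locus where $f_1\cdots f_d$ is invertible, and put $F_A=\Sigma^\infty(V_+\wedge\Gm^{\wedge q})$. Write $[m]=\{1,\dots,m\}$ and define closed subschemes
\[
D_I=\{f_i=0:i\in I\}\quad(I\subsetneq[d]),\qquad D_{[d]}=\{t=\pi=0\},\qquad Z=\{t=\pi^e=0\}.
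\]
The scheme $Z$ is the intersection of all the divisors $f_i=0$, and it has the same underlying set as $D_{[d]}$.

Let $P_I$ be the direct image of $L\Sigma^\infty\Gm^{\wedge q}$ from $D_I$ to $\Spec A$. By \eqref{eq:gluing} and Mayer--Vietoris, $LF_A$ is the total fibre of the cube $I\mapsto P_I$. The last edge of the cube gives a map
\[
\fib(P_{[d-1]}\to P_{[d]})[1-d]\to LF_A.
\]
The section $(1+\pi,\tau_2,\dots,\tau_q)$ of $\Gm^{\wedge q}$ over $D_{[d-1]}$ is the base point over $D_{[d]}$. It thus defines a class
\[
\alpha_A\in\pi_{1-d}\bigl(LF_A(A)\bigr).
\]
This class is natural for ring homomorphisms that preserve the chosen elements.

\begin{lemma}\label{lem:detect}
Suppose that $A$ is regular, with regular system of parameters $\pi,t_1,\dots,t_{d-1}$. Let $A\to A'$ be a finite homomorphism of local rings, of generic rank $r$. If $\alpha_{A'}=0$, then
\[
r\cdot\{1+\pi,\tau_2,\dots,\tau_q\}=0\quad\text{in }\KK_q(Z).
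\]
\end{lemma}
\begin{proof}
All $D_I$ are regular. So the total fibre $C$ of the cube $I\mapsto\KK(-\times_AD_I)[-q]$ is an $\AA^1$-local spectrum. Its restriction to $V$ is $\KK[-q]$. The symbol $\Sigma^\infty\Gm^{\wedge q}\to\KK[-q]$ gives a map of cubes, hence a map $\sigma\colon LF_A\to C$.

Every $D_I$ with $I\neq[d]$ contains $Z$. Restricting these vertices to $Z$ gives a map
\[
C(A)\to\fib\bigl(\KK(Z)\to\KK(D_{[d]})\bigr)[1-d-q]\to\KK(Z)[1-d-q].
\]
By construction it sends $\sigma(\alpha_A)$ to the symbol in the statement. So it suffices to show that $r\sigma(\alpha_A)=0$.

Let $f\colon\Spec A'\to\Spec A$. As $A'$ is a perfect $A$-module and smooth $A$-schemes are flat, there is a pushforward $f_*\KK\to\KK$ of spectra over $A$. Its composite with the pullback is multiplication by $[A']=r\in\KK_0(A)$. The stalks of $F_A$ and of $f_*F_{A'}$ vanish at points not lying over $V$. So maps from these spectra to $C$ are the same as maps over $V$. Over $V$, the symbol followed by the pushforward therefore defines a map $f_*F_{A'}\to C$, whose composite with $F_A\to f_*F_{A'}$ is $r\sigma$. Since $f_*$ commutes with $L$, the map $r\sigma$ factors through $LF_A\to f_*LF_{A'}$. The latter sends $\alpha_A$ to $\alpha_{A'}$.
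\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $s\in S$ with $\dim\cO_{S,s}=d$, and let $R$ be a $d$-dimensional integral quotient of the completion of $\cO_{S,s}$. Choose elements $\pi,t_1,\dots,t_{d-1}$ of $\cO_{S,s}$ that form a system of parameters of $R$. If $R$ has mixed characteristic, take for $\pi$ the residue characteristic. By Cohen's structure theorem, $R$ is finite over a subring $R_0=\mathfrak o[[t_1,\dots,t_{d-1}]]$, where $\mathfrak o$ is a complete discrete valuation ring with uniformizer $\pi$ and residue field $k(s)$. Let $r\geq1$ be the generic rank. The unit $1+\pi$ is not a root of unity. So we can choose $e$ with $(1+\pi)^r\neq1$ in $\Lambda=\mathfrak o/\pi^e$. Let $V$ be the locus $f_1\cdots f_d\neq0$ in an affine neighbourhood of $s$ on which all these elements are defined.

Let $A$ and $A_0$ be the henselizations of $\cO_{S,s}[\tau_2,\dots,\tau_q]$ and $R_0[\tau_2,\dots,\tau_q]$ at the generic points of their closed fibres. Then $\alpha_A$ lies in a stalk of $\pi_{1-d}L\Sigma^\infty(V_+\wedge\Gm^{\wedge q})$. The ring $A'=A_0\otimes_{R_0}R$ is henselian local and receives a local homomorphism from $A$. Suppose that $\alpha_A=0$. Then $\alpha_{A'}=0$, and Lemma~\ref{lem:detect} for $A_0\to A'$ gives
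\[
r\cdot\{1+\pi,\tau_2,\dots,\tau_q\}=0\quad\text{in }\KK_q\bigl(\Lambda[\tau_2,\dots,\tau_q]_{(\pi)}\bigr).
\]
This ring maps to $\Lambda((\tau_2))\cdots((\tau_q))$. For any ring $\Lambda'$, the localization sequence gives a $\KK_*(\Lambda')$-linear boundary map $\KK_{*+1}(\Lambda'((\tau)))\to\KK_*(\Lambda')$ sending $\tau$ to $\pm1$. Applying it $q-1$ times gives $(1+\pi)^r=1$ in $\KK_1(\Lambda)=\Lambda^\times$. This contradicts the choice of $e$.
\end{proof}

\subsection*{The hypothesis on the spectrum}
Finally, we check that the conclusion of Theorem~\ref{intro:main} does not hold for arbitrary spectra.

\begin{example}\label{ex:needed}
Let $S=\Spec\ZZ_3$, with generic point $j$ and closed point $i$. Let $Y$ be the smooth locus of the $S$-scheme
\[
y^2=(x^3-x)^2+3(x^2+1)^4,\qquad y+x^3-x\neq0,
\]
and put $E=L\Sigma^\infty Y_+$. The right-hand side of the equation has odd valuation for every $x\in\mathbb Q_3$, and it has even degree and leading coefficient $3$. So the smooth compactification $X$ of the generic fibre has no rational point.

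The constant sheaf $\ZZ$ is strictly invariant, so there is a degree map $E\to\ZZ$. Over $\mathbb Q_3$, consider the subsheaf of $\ZZ$ whose value on a connected $U$ is $\ZZ$ if $X$ has a point over the function field of $U$, and zero otherwise. It is birational and $\AA^1$-invariant, hence strictly invariant. The degree map of $j^*E$ factors through it. So every element of $\pi_0(E(S))$ has degree zero.

The closed fibre of $Y$ is a dense open subscheme of $\AA^1_{\mathbb F_3}$. The quotient by a dense open subscheme is $\AA^1$-connected \cite[Lem.~6.1.4]{Morel05}, so $\pi_0(Li^*E(\mathbb F_3))$ contains an element of degree one. It does not lift to $S$. By \eqref{eq:gluing}, the localization of the connective spectrum $j_!j^*\Sigma^\infty Y_+$ has nonzero $\pi_{-1}$.
\end{example}

\end{document}
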